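\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
  \newtheorem{remark}[theorem]{Remark}

\newcommand{\md}{\mathrm{d}}
\newcommand{\avg}[1]{\left\langle #1 \right\rangle}

\begin{document}

\title{A calculus proof of Sun's series for $\frac{520}{\pi}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give an elementary proof of the series for $520/\pi$ that was conjectured
  by Sun and first established by Rogers and Straub. We write the series as an
  integral over a square, and evaluate that integral with the fundamental
  theorem of calculus. No modular functions, hypergeometric transformations or
  other series for $1/\pi$ are used, and each computation takes a few lines by
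  hand.
\end{abstract}

\section{Introduction}

Entry (3.24) of Zhi-Wei Sun's list of conjectures \cite{sun}, known as the
$\$520$ challenge after the prize he attached to it, reads
\begin{equation}\label{eq:sun}
  \sum_{n=0}^{\infty} \frac{1054n+233}{480^n} \binom{2n}{n}
  \sum_{k=0}^n \binom{n}{k}^2 \binom{2k}{n} (-1)^k 8^{2k-n}
  = \frac{520}{\pi}.
\end{equation}
The purpose of this note is to prove \eqref{eq:sun} by calculus alone.

The argument has three steps. In Section~\ref{sec:int}, Wallis' integral and
the binomial series turn the sum into a double integral. In
Section~\ref{sec:div}, we describe a family of integrands of the same shape
that are divergences, so that their integrals can be read off at the boundary.
In Section~\ref{sec:eval}, we take two members of this family. With suitable
normalization they give the values $0$ and $8/\pi$, and Sun's series is $4$
times the first plus $65$ times the second.

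We know of two earlier proofs. Rogers and Straub \cite{rs} use a generating
function of Wan and Zudilin \cite{wz} to pass to a product of two
hypergeometric functions. They then need an analytic continuation argument,
singular moduli, modular equations of degrees $2$, $3$ and $5$, and machine
computations with algebraic numbers of degree up to $16$. A shorter proof is
due to Cooper, Wan and Zudilin \cite{cwz}. Their method translates Sun's series,
through holonomic identities verified by computer, into series for $1/\pi$
known from the theory of modular forms. The proof below uses nothing from these
papers. Non-modular proofs of various other series for $1/\pi$ have been
obtained by the Wilf--Zeilberger method \cite{guillera}, by translation
\cite{gz} and from Legendre's relation \cite{wan}. Ours resembles the first of
these in that it rests on an explicit certificate. The history of the subject
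is surveyed in \cite{bbc}.

Section~\ref{sec:other}, which is not needed for \eqref{eq:sun}, shows that two
related identities from \cite{rs} and \cite{wz} follow from the same two
integrals.

\section{Notation}\label{sec:notation}

For $(\theta,\phi)$ in the square $[0,\pi]^2$ we write
\[
  a=\sin\theta, \qquad c=\cos\theta, \qquad s=ia\cos\phi, \qquad
  x=30+8a^2+s.
\]
Since $\operatorname{Re}x\geqslant30$, the principal square root $r=\sqrt{x}$
is smooth on the square and has positive real part. We put
\[
  \avg{f}=\frac1{\pi^2}\int_0^\pi\!\!\int_0^\pi f\,\md\phi\,\md\theta,
  \qquad
  I[f]=\avg{\frac{f}{r^3}}.
\]
The reflection $\theta\mapsto\pi-\theta$ fixes $a$, $s$ and $r$, and changes the
sign of $c$. Therefore
\begin{equation}\label{eq:odd}
  I[c\,f(a,s)]=0 \qquad\text{for every polynomial $f$.}
\end{equation}

\section{Step I: An integral representation}\label{sec:int}

\begin{proposition}\label{prop:int}
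  The series in \eqref{eq:sun} converges to
  $6\sqrt{30}\;I[1165-392a^2-49s]$.
\end{proposition}

\begin{proof}
  By Wallis' integral, $\sin^{2j}$ and $\cos^{2j}$ have mean
  $4^{-j}\binom{2j}{j}$ over $[0,\pi]$. Odd powers of the cosine have mean zero.
  The binomial theorem thus gives, with $k=n-j$,
  \begin{align}
    4^n\avg{(8a^2+s)^n}
    &=\sum_{0\leqslant j\leqslant n/2}
      \binom{n}{2j}\binom{2j}{j}\binom{2k}{k}(-1)^j8^{n-2j} \nonumber\\
    &=(-1)^n\sum_{k=0}^n\binom nk^2\binom{2k}{n}(-1)^k8^{2k-n}.
      \label{eq:moment}
  \end{align}
  Here the two sums agree term by term, since both products of binomial
  coefficients equal $n!\,(2k)!/(j!^2\,k!^2\,(2k-n)!)$.

  Let $z=-(8a^2+s)/30$, so that $1-z=x/30$ and $|z|\leqslant3/10$. By
  \eqref{eq:moment}, the $n$th term of \eqref{eq:sun} is the mean of the $n$th
  term of the uniformly convergent series
  \[
    \sum_{n=0}^\infty(1054n+233)\binom{2n}{n}\Big(\frac z4\Big)^n
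    =\frac{527z}{(1-z)^{3/2}}+\frac{233}{(1-z)^{1/2}}
    =\frac{233+294z}{(1-z)^{3/2}}.
  \]
  The last expression is $6\sqrt{30}\,(1165-392a^2-49s)/r^3$.
\end{proof}

\section{Step II: A family of divergences}\label{sec:div}

For $0<\theta<\pi$ we use the operator
\[
  Df=a\,\frac{\partial}{\partial\theta}\Big(\frac fa\Big)
    =\frac{\partial f}{\partial\theta}-\frac ca\,f .
\]

\begin{proposition}\label{prop:div}
  Let $h(\theta)$ and $p(\theta)$ be continuous complex functions on $[0,\pi]$
  that are smooth and nowhere zero on $(0,\pi)$, with
  $\operatorname{Re}h\geqslant0$. Put $\xi=h^2$ and $\sigma=\xi-30-8a^2$.
  Suppose that
  \begin{equation}\label{eq:p}
    p^2=a^2+\sigma^2,
  \end{equation}
  and that
  \[
    N=\frac hp\,(s+\sigma)\,D\sigma-\frac ph\,D\xi
  \]
  is bounded. Then
  \begin{equation}\label{eq:IN}
    I[N]=\frac2\pi
    \left[\frac{p}{30+\sqrt{30}\,h}\right]_{\theta=0}^{\theta=\pi}.
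  \end{equation}
\end{proposition}

\begin{proof}
  The function $g=1/(r(r+h))$ is continuous on the closed square, because
  $\operatorname{Re}(r+h)>0$. We claim that, for $0<\theta<\pi$,
  \begin{equation}\label{eq:div}
    \frac{\partial}{\partial\theta}(pg)
    +\frac{D\sigma}{p}\,\frac{\partial}{\partial\phi}(iag\sin\phi)
    =\frac{N}{2r^3}.
  \end{equation}
  The partial derivatives of $g$ with respect to $x=r^2$ and $\xi=h^2$ are
  \[
    g_x=-\frac{2r+h}{2r^3(r+h)^2},\qquad g_\xi=-\frac{1}{2hr(r+h)^2},
  \]
  and so
  \begin{equation}\label{eq:g}
    g_x+g_\xi=-\frac1{2hr^3},\qquad g+(x-\xi)g_x=\frac{h}{2r^3}.
  \end{equation}
  In particular $g+xg_x+\xi g_\xi=0$, which allows us to write the chain rule as
  \[
    \frac{\partial}{\partial\theta}(pg)=g\,Dp+p\,(g_x\,Dx+g_\xi\,D\xi).
  \]
  Dividing \eqref{eq:p} by $a^2$ and differentiating gives
  $p\,Dp=\sigma\,D\sigma$. From $x-\xi=s-\sigma$ and $Ds=0$ we get
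  $Dx=D\xi-D\sigma$. With the first relation in \eqref{eq:g}, this yields
  \[
    \frac{\partial}{\partial\theta}(pg)
    =\frac{D\sigma}{p}\big(\sigma g-(a^2+\sigma^2)g_x\big)
     -\frac{p\,D\xi}{2hr^3}.
  \]
  On the other hand,
  \[
    \frac{\partial}{\partial\phi}(iag\sin\phi)
    =sg+a^2g_x\sin^2\phi=sg+(a^2+s^2)g_x.
  \]
  On the left of \eqref{eq:div}, the coefficient of $D\sigma/p$ is therefore
  $(s+\sigma)\big(g+(s-\sigma)g_x\big)$. By the second relation in \eqref{eq:g}
  this is $(s+\sigma)h/(2r^3)$, which proves \eqref{eq:div}.

  Now integrate \eqref{eq:div} over
  $[\varepsilon,\pi-\varepsilon]\times[0,\pi]$. The second term contributes
  nothing, since $D\sigma/p$ does not depend on $\phi$ and $\sin\phi$ vanishes
  at both ends. Letting $\varepsilon\to0$, we obtain
  \[
    \frac{\pi^2}{2}\,I[N]
    =\left[\int_0^\pi pg\,\md\phi\right]_{\theta=0}^{\theta=\pi}.
  \]
  At $\theta=0$ and $\theta=\pi$ we have $r=\sqrt{30}$ for all $\phi$, and
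  \eqref{eq:IN} follows.
\end{proof}

\begin{remark}
  The idea behind \eqref{eq:div} is classical. Up to a constant,
  $\int_0^\pi pg\,\md\phi$ is a complete elliptic integral of the third kind, of
  the sort that measures the solid angle subtended by a circle. It has been
  known since Legendre that the derivatives of such an integral involve only
  integrals of the first and second kinds.
\end{remark}

\section{Step III: Two evaluations}\label{sec:eval}

We apply Proposition~\ref{prop:div} to two pairs $h,p$. In both cases $N$ turns
out to be a polynomial in $a$, $c$ and $s$, and hence is bounded.

\begin{proposition}\label{prop:zero}
  We have $I[15-33a^2+4s]=0$.
\end{proposition}

\begin{proof}
  Let $w=a+ic$, so that $w+w^{-1}=2a$ and $\md w/\md\theta=-iw$. Take
  \[
    \xi=30+4aw^{-1},\qquad \sigma=\xi-30-8a^2=-4aw .
  \]
  As $\operatorname{Re}\xi=30+4a^2>0$, we may let $h$ be the principal square
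  root of $\xi$. Since
  \[
    a^2+\sigma^2=a^2(1+16w^2)=a^2(2aw+15w^2)=\tfrac12a^2w^2\xi,
  \]
  the function $p=awh/\sqrt2$ satisfies \eqref{eq:p}. From $D\sigma=4iaw$ and
  $D\xi=4iaw^{-1}-30c/a$ we find
  \begin{align*}
    N&=4\sqrt2\,i\,(s-4aw)-\sqrt2\,(2ia^2-15cw)\\
     &=\sqrt2\,i\,(15-33a^2+4s-31iac).
  \end{align*}
  Because $p$ vanishes at $0$ and at $\pi$, equation \eqref{eq:IN} gives
  $I[N]=0$. The term $31iac$ drops out by \eqref{eq:odd}.
\end{proof}

\begin{proposition}\label{prop:eight}
  We have $6\sqrt{30}\;I[17-4a^2-s]=8/\pi$.
\end{proposition}

\begin{proof}
  This time take
  \[
    \xi=\tfrac53(1+c)(17-8c),\qquad
    \sigma=\xi-38+8c^2=-\tfrac13(1-c)(29-16c).
  \]
  Then
  \begin{align*}
    a^2+\sigma^2&=\tfrac19(1-c)(850-1760c+1184c^2-256c^3)\\
                &=\tfrac29(1-c)(17-8c)(5-4c)^2 .
  \end{align*}
  Let $h$ and $p$ be the nonnegative square roots of $\xi$ and $a^2+\sigma^2$.
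  Both are positive on $(0,\pi)$, where
  \[
    \frac ph=\frac{2(5-4c)}{\sqrt{30}}\cdot\frac{1-c}{a}
            =\frac{2(5-4c)}{\sqrt{30}}\cdot\frac{a}{1+c}.
  \]
  For a function $f$ of $c$ we have $a\,Df=-(1-c^2)\,\md f/\md c-cf$. Hence
  \[
    a\,D\sigma=-\tfrac13(1-c)(5-4c)(9+4c),\qquad
    a\,D\xi=-\tfrac53(1+c)(9-8c+8c^2),
  \]
  and consequently
  \begin{align*}
    \frac{18}{\sqrt{30}}\,N
      &=(9+4c)(29-45c+16c^2-3s)+2(5-4c)(9-8c+8c^2)\\
      &=351-441c+108c^2-27s-12cs\\
      &=27(17-4a^2-s)-c\,(441+12s).
  \end{align*}
  By \eqref{eq:odd}, it follows that
  $I[N]=\frac32\sqrt{30}\;I[17-4a^2-s]$. At $\theta=0$ we have $p=0$, while at
  $\theta=\pi$ we have $p=30$ and $h=0$. So \eqref{eq:IN} gives $I[N]=2/\pi$, as
  required.
\end{proof}

\begin{theorem}\label{thm:sun}
  Sun's formula \eqref{eq:sun} is valid.
\end{theorem}

\begin{proof}
  We have
  \[
    1165-392a^2-49s=4\,(15-33a^2+4s)+65\,(17-4a^2-s).
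  \]
  By Propositions~\ref{prop:int}, \ref{prop:zero} and~\ref{prop:eight}, the
  series therefore sums to $4\cdot0+65\cdot8/\pi=520/\pi$.
\end{proof}

\begin{remark}\label{rk:conics}
  Although the proof does not depend on it, we indicate where the two choices
  come from. In the variables $t=a^2$ and $s$, our integrals are periods of the
  surface
  \[
    y^2=t(1-t)(t+s^2)(30+8t+s).
  \]
  Along the curve $s=\sigma(\theta)$ the right-hand side equals $(achp)^2$. To
  keep $N$ free of square roots, one therefore looks for rational curves in the
  $(t,s)$-plane on which this polynomial becomes a square. The curves used above
  are the conics $s^2+8ts+16t=0$ and $(3s-16t+45)^2=45^2(1-t)$.
\end{remark}

\section{Further series with the same terms}\label{sec:other}

The same two integrals also evaluate sums in which the linear factor involves
the inner index $k$. Write
\[
  b(n,k)=\frac{1}{480^n}\binom{2n}{n}\binom nk^2\binom{2k}{n}(-1)^k8^{2k-n}.
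\]

\begin{proposition}\label{prop:other}
  Summing over $0\leqslant k\leqslant n$, we have
  \[
    \sum_{n,k}(2-93n+130k)\,b(n,k)=0,\qquad
    \sum_{n,k}(340k+59)\,b(n,k)=\frac{120}{\pi}.
  \]
\end{proposition}

\begin{proof}
  The $k$th term of \eqref{eq:moment} comes from the power $a^{2k}$. For $u$ and
  $v$ near $1$, the proof of Proposition~\ref{prop:int} thus gives the absolutely
  convergent expansion
  \[
    \sum_{n,k}b(n,k)\,v^nu^{2k}
    =\sqrt{30}\avg{\big(30+v(8u^2a^2+us)\big)^{-1/2}}.
  \]
  Evaluating and differentiating at $u=v=1$, we see that the sums of $b(n,k)$
  with weights $1$, $n$ and $k$ are $\sqrt{30}$ times $I[x]$, $-I[4a^2+s/2]$ and
  $-I[4a^2+s/4]$. The two series in question are therefore
  \[
    4\sqrt{30}\;I[15-33a^2+4s]
    \quad\text{and}\quad
    \sqrt{30}\;I\big[16(15-33a^2+4s)+90(17-4a^2-s)\big],
  \]
  and Propositions~\ref{prop:zero} and~\ref{prop:eight} apply.
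\end{proof}

\begin{remark}
  Both identities are known. The first is the relation
  $2A-28\,\theta_xA+65\,\theta_yA=0$ in the last section of \cite{rs}. As
  explained there, the second is a form of Sun's series (IV2), proved in
  \cite{wz}. That section of \cite{rs} also supplies the modular data for sixteen
  analogues of \eqref{eq:sun} with other parameters. We do not treat these here.
  To do so by the present method, one would need curves to replace the conics of
  Remark~\ref{rk:conics}.
\end{remark}

\end{document}
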